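\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\vv}{\langle v\rangle}

\numberwithin{equation}{section}

\title[Self-generating lower bounds for the Boltzmann equation]{A short proof of self-generating lower bounds for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henderson, Snelson, and Tarfulea proved that a solution of the non-cutoff Boltzmann equation in $\R^3_x$ with controlled hydrodynamic quantities immediately lies above a Gaussian in $v$, even if it starts with vacuum regions. We give a short, self-contained proof. The usual iteration over larger and larger velocity balls is replaced by a comparison with one explicit function, and all restrictions to small times disappear. The proof covers every $\gamma>-3$.
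\end{abstract}

\maketitle

\section{Introduction}

The density $f(t,x,v)\geq 0$ of a dilute gas, with $t\in[0,T]$ and $x,v\in\R^3$, evolves by the Boltzmann equation
\begin{equation}\label{e:Boltzmann}
\partial_t f + v\cdot \nabla_x f = Q(f,f) = \int_{\R^3}\int_{\mathbb S^2} B(v-v_*,\sigma)\big( f(v')f(v_*') - f(v)f(v_*) \big) \dd\sigma \dd v_*,
\end{equation}
in which
\[
v' = \frac{v+v_*}{2} + \frac{|v-v_*|}{2}\,\sigma,
\qquad
v_*' = \frac{v+v_*}{2} - \frac{|v-v_*|}{2}\,\sigma .
\]
Let $\theta$ be the angle between $\sigma$ and $v-v_*$. We consider the non-cutoff kernels
\[
B(v-v_*,\sigma) = |v-v_*|^\gamma\, \theta^{-2-2s}\, \tilde b(\cos\theta), \qquad \gamma>-3,\quad s\in(0,1),
\]
with $\tilde b$ positive and bounded. As usual, $Q(f,f)$ is the limit as $\theta_0\to0$ of the integral over $\{\theta>\theta_0\}$.

Henderson, Snelson, and Tarfulea \cite{HST} showed that such a gas fills any vacuum at once, with a Gaussian lower bound that does not depend on derivatives of $f$. They used this to remove two of the four hypotheses in the continuation criterion of Imbert and Silvestre \cite{IS}, and later to construct solutions from irregular initial data \cite{HSTrough}. Our aim is to give a simpler proof of their lower bound.

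The setting is that of \cite{HST}. A \emph{solution} is a continuous function $f\geq0$ on $[0,T]\times\R^3\times\R^3$, of class $C^1$ in $(t,x)$ and $C^2$ in $v$, for which \eqref{e:Boltzmann} holds at every point. We assume that, for all $t$ and $x$,
\begin{equation}\label{e:hydro}
\begin{split}
&\int_{\R^3} \big(1+ |v|^{\max\{2,\gamma+2s\}}\big) f(t,x,v) \dd v \leq K_0,\\
&\| f(t,x,\cdot)\|_{L^p(\R^3)} \leq P_0 \quad\text{if } \gamma+2s<0,
\end{split}
\end{equation}
where $p>3/(3+\gamma+2s)$ is fixed. The initial data $f_{\rm in}=f(0,\cdot,\cdot)$ is required to have a core of mass: for some $\delta,r>0$ and $x_0,v_0\in\R^3$,
\begin{equation}\label{e:core}
f_{\rm in}\geq \delta \quad\text{on } B_r(x_0)\times B_r(v_0).
\end{equation}
To get bounds that are uniform in $x$, one asks for a core near every point.

\begin{definition}[\cite{HST}]\label{d:well}
We call $f_{\rm in}$ \emph{well-distributed with parameters $R,\delta,r>0$} if each $x\in\R^3$ admits a pair $(x_0,v_0)\in B_R(x)\times B_R(0)$ for which \eqref{e:core} holds.
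\end{definition}

The following is \cite[Theorem 1.2]{HST}, without the restriction $\gamma<1$ imposed there.

\begin{theorem}\label{t:main}
Let $\gamma>-3$ and $s\in(0,1)$, and let $f$ be a solution of \eqref{e:Boltzmann} for which \eqref{e:hydro} and \eqref{e:core} hold. There are functions $\mu$ and $\eta$, bounded above and below by positive constants on each compact subset of $(0,T]\times\R^3$, such that
\[
f(t,x,v)\geq \mu(t,x)\, e^{-\eta(t,x)|v|^2} \qquad\text{on } [0,T]\times\R^3\times\R^3 .
\]
As functions of $(t,x-x_0)$, they are determined by the kernel, $T$, the constants in \eqref{e:hydro}, and $|v_0|$, $\delta$, $r$.

When $f_{\rm in}$ is well-distributed with parameters $R,\delta,r$, one can take $\mu$ and $\eta$ to be functions of $t$ alone, bounded above and below by positive constants on each compact subset of $(0,T]$. They are then determined by the kernel, $T$, the constants in \eqref{e:hydro}, and $R$, $\delta$, $r$.
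\end{theorem}

\subsection{Earlier lower bounds for the Boltzmann equation}

The standard route to lower bounds is due to Carleman \cite{Carleman}. If $f\geq\ell$ on a velocity ball, then collisions produce a bound of order $\ell^2$ on a ball almost $\sqrt2$ times as wide, and this step is repeated infinitely often. Pulvirenti and Wennberg \cite{PW} refined the iteration to obtain a Gaussian for the homogeneous equation with cutoff. Mouhot \cite{Mouhot} carried it to the torus, and Briant \cite{Briant1,Briant2} to bounded domains and data with vacuum. In the non-cutoff case these three papers assume bounds on derivatives of $f$, and their lower bounds decay faster than a Gaussian. Imbert, Mouhot, and Silvestre \cite{IMS} reached the Gaussian without cutoff by performing each step of the iteration with a barrier. The proof in \cite{HST} localizes their argument in $x$ and combines it with free transport. It is the only previous proof of Theorem \ref{t:main} (for $\gamma<1$) that we know of.

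Comparison with an explicit function is also an established source of pointwise bounds; see \cite[Section 3]{GPV} and the references there. Recently, Chen, Gualdani, Ji, Sun, and Yang \cite[Lemma 9.8]{CGJSY} used a barrier to propagate a Gaussian lower bound from the initial data, under a nondegeneracy assumption that is uniform in $x$. In our setting the Gaussian tail must be created, possibly from compactly supported data.

\subsection{Method of proof}

The main new ingredient is the barrier
\begin{equation}\label{e:idea}
g = \ell\, e^{-\beta\,(|v|-1)_+^2},
\end{equation}
where $\beta=\beta(t,x)$ is large and becomes infinite at $t=0$ and at $|x|=1$. Consider a collision with $v$ large, $|v_*|\leq1$, and $\theta\in[\pi/3,\pi/2]$. Energy is conserved, while the sum of speeds $|v'|+|v_*'|$ exceeds $|v|$ by a fixed fraction of $|v|$. Because the exponent in \eqref{e:idea} has a term linear in $|v|$, this gives
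\[
g(v')\,g(v_*')\geq \ell\, e^{\beta|v|/3}\, g(v).
\]
The transport term, the loss term, and the grazing collisions cost only a polynomial in $\beta|v|$ times $g(v)$. The gain term therefore dominates, and the maximum principle yields the whole Gaussian tail in one step (Lemma \ref{l:spread}).

This argument needs a lower bound at bounded velocities. That is supplied by a barrier that is quadratic in $(x,v)$, which keeps a core alive along its free trajectory (Lemma \ref{l:push}). Together, the two lemmas show that a core at $(x_0,v_0)$ produces, after any time $h$, a Gaussian lower bound near $x_0+hv_0$. All velocities are then present, so a second flight can be aimed at any point.

\subsection{Comparison with the original proof}

We keep two ideas from \cite{HST}: a barrier built from $|v|^2+|x-tv|^2$, and reaching a distant point by first creating the velocity that leads there. From \cite{Silvestre,IMS} we take the use of the maximum principle for $Q$, and from \cite{IMS} the idea of retaining the gain from non-grazing collisions at a contact point. Those collisions are the same kind that drive the iteration of \cite{Carleman,PW}.

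Three parts of the proof in \cite{HST} are no longer needed.
\begin{enumerate}
\item[(a)] \emph{The iteration.} There are no sequences of times, radii, margins, and heights, and no quadratic recursion to solve.
\item[(b)] \emph{The geometric estimate.} To reach a Gaussian, the iteration needs the ratio of successive radii to tend to $\sqrt2$. The set of useful collisions then degenerates, and \cite{HST} imports the estimate of its size from \cite[Lemma 3.4]{IMS}. We use the fixed product set $\{|v_*|\leq 1,\ \pi/3\leq\theta\leq\pi/2\}$ and the triangle inequality.
\item[(c)] \emph{The extension in time.} The transport lemma of \cite{HST} is valid for a short time that depends on the velocity. This is the source of the condition $\gamma<1$ and of the last two of the five steps there. Our barrier decays exponentially, and works for flights of any duration and speed.
\end{enumerate}
No result from the literature is needed below. The classical facts about $Q$ that we use are proved in Lemma \ref{l:Carleman}.

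\subsection{Notation}

A constant is \emph{universal} if it is determined by the kernel $B$ and the constants in \eqref{e:hydro}. The letters $c$ and $C$ denote positive universal constants whose values may vary. We set
\[
D=\partial_t+v\cdot\nabla_x,\qquad \kappa=(\gamma+2s)_+,\qquad \vv=(1+|v|^2)^{1/2},\qquad B_r=B_r(0),
\]
and omit the variables $(t,x)$ when they are fixed.

\subsection{Outline of the paper}

Section \ref{s:prelim} derives the inequality that a barrier must satisfy at a point where it exceeds $f$ the most. Section \ref{s:main} applies it to the two barriers and proves Theorem \ref{t:main}.

\section{Preliminaries}\label{s:prelim}

From now on, $f$ is a solution satisfying \eqref{e:hydro}. The map $\sigma\mapsto-\sigma$ exchanges $v'$ and $v_*'$. We may therefore fold the angles $\theta>\pi/2$ onto $\pi-\theta$ without changing $Q(f,f)$, and assume that
\[
B=|v-v_*|^\gamma\, b(\theta),\qquad 0<b(\theta)\leq C\theta^{-2-2s}\ \text{ on } (0,\pi/2],\qquad b=0\ \text{ on } (\pi/2,\pi].
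\]

\subsection{Carleman variables}

Fix $(t,x,v)$, and put $z=v'-v$ and $w=v_*'-v$. The formulas for $v'$ and $v_*'$ give $z\perp w$ and
\begin{equation}\label{e:sides}
|z|=|v_*'-v_*|=|v-v_*|\sin\frac\theta2,\qquad |w|=|v'-v_*|=|v-v_*|\cos\frac\theta2 .
\end{equation}
Let $\nu$ be the nonnegative measure $\mathrm d\nu=B\,f(v_*')\dd\sigma\dd v_*$. The next lemma is known: parts (a) and (b) are the kernel symmetry and upper bound used in \cite{Silvestre,IMS}, and part (c) is the sign in the cancellation lemma of \cite{ADVW}.

\begin{lemma}\label{l:Carleman}
There is a universal $\Lambda>0$ such that, for all $\rho>0$ and $\theta_0>0$:
\begin{enumerate}
\item[(a)] the distribution of $(\theta,z)$ under $\nu$ is invariant under $z\mapsto-z$;
\item[(b)] $\displaystyle\int\min\{1,|z|^2/\rho^2\}\dd\nu\leq\Lambda\vv^\kappa\rho^{-2s}$;
\item[(c)] $\displaystyle\iint_{\{\theta>\theta_0\}}B\,f(v_*)\dd\sigma\dd v_*\leq\nu(\{\theta>\theta_0\})<\infty$.
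\end{enumerate}
\end{lemma}

\begin{proof}
Write $v-v_*=uk$ with $u>0$ and $k\in\mathbb S^2$. For fixed $\theta$, the pair $(k,\sigma)$ has a rotation-invariant distribution, and the map $(k,\sigma)\mapsto(w/|w|,z/|z|)$ commutes with rotations. Hence $(w/|w|,z/|z|)$ is uniformly distributed among orthonormal pairs. Substituting $u=|w|/\cos(\theta/2)$ in the radial measure $u^{2+\gamma}\dd u$, we find, for measurable $F\geq0$,
\begin{equation}\label{e:Carleman}
\int F(\theta,z)\dd\nu=\int_0^{\pi/2}\frac{b(\theta)\sin\theta}{\cos^{3+\gamma}(\theta/2)}\int_{\R^3}|w|^\gamma f(v+w)\int_{\mathbb S^2\cap w^\perp}F\big(\theta,|w|\tan(\tfrac\theta2)\,\omega\big)\dd\omega\dd w\dd\theta,
\end{equation}
where $\mathrm d\omega$ is arc length. The symmetry $\omega\mapsto-\omega$ gives (a).

For (c), take $F=1_{\{\theta>\theta_0\}}$. Then \eqref{e:Carleman} is finite, because $f$ is continuous, $\gamma>-3$, and \eqref{e:hydro} holds. The left side of (c) is the same expression without the factor $\cos^{-3-\gamma}(\theta/2)\geq1$.

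For (b), use $\tan(\theta/2)\leq\theta$ in \eqref{e:Carleman} to bound the integral by
\[
C\int_{\R^3}|w|^\gamma f(v+w)\int_0^\infty\min\Big\{1,\frac{\theta^2|w|^2}{\rho^2}\Big\}\frac{\mathrm d\theta}{\theta^{1+2s}}\dd w
= C\rho^{-2s}\int_{\R^3}|w|^{\gamma+2s}f(v+w)\dd w .
\]
By \eqref{e:hydro}, the last integral is at most $C\vv^\kappa$. When $\gamma+2s<0$, this follows from H\"older's inequality on $\{|w|<1\}$ and the mass bound on $\{|w|\geq1\}$.
\end{proof}

\subsection{The inequality at a maximum point}

\begin{lemma}\label{l:max}
Let $\Omega\subset\R^3$ be open, and let $g:(0,T]\times\Omega\times\R^3\to\R$ be $C^1$ in $(t,x)$. Suppose that $g-f$ attains a positive maximum over this set at $(t,x,v)$, and that for this point and some $N\geq0$,
\begin{equation}\label{e:second}
g(v+z)+g(v-z)-2g(v)\geq-2N|z|^2\qquad\text{for all } z\in\R^3 .
\end{equation}
Then at $(t,x,v)$, for every $\rho>0$,
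\begin{equation}\label{e:max}
Dg\geq\iint_{\{|v'-v|\geq\rho\}}B\,f(v')f(v_*')\dd\sigma\dd v_*-\Lambda\vv^\kappa\big(N\rho^{2-2s}+g\,\rho^{-2s}\big).
\end{equation}
\end{lemma}

\begin{proof}
At the maximum, $\partial_t(g-f)\geq0$ and $\nabla_x(g-f)=0$, so $Dg\geq Df=Q(f,f)$. We also have $f(v)<g(v)$, and $f(v\pm z)-f(v)\geq g(v\pm z)-g(v)$, so that $f$ satisfies \eqref{e:second} as well.

By Lemma \ref{l:Carleman}(c), the part of the collision integral with $\theta>\theta_0$ is at least
\[
\int_{\{\theta>\theta_0\}}\big(f(v+z)-f(v)\big)\dd\nu .
\]
On $\{|z|<\rho\}$, Lemma \ref{l:Carleman}(a) lets us replace the integrand by its even part in $z$, which is at least $-N|z|^2$. On $\{|z|\geq\rho\}$, we use $f(v)<g(v)$. The integral is thus at least
\[
\int_{\{\theta>\theta_0,\ |z|\geq\rho\}}f(v+z)\dd\nu-\big(N\rho^2+g(v)\big)\int\min\{1,|z|^2/\rho^2\}\dd\nu .
\]
Apply Lemma \ref{l:Carleman}(b), and let $\theta_0\to0$ by monotone convergence.
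\end{proof}

\section{Proof of the main result}\label{s:main}

In the two barrier lemmas we take $T=1$ and fix convenient radii. Scaling restores the general case in Proposition \ref{p:flight}.

\subsection{Propagating a core of mass}

\begin{lemma}\label{l:push}
Let $T=1$, and suppose that $f_{\rm in}\geq\delta>0$ on $B_{150}\times B_{150}$. Then $f\geq c\delta$ on $[0,1]\times B_{30}\times B_{30}$.
\end{lemma}

\begin{proof}
Let $\Lambda_1=\Lambda\langle150\rangle^\kappa$. Define $\rho$ by $\Lambda_1\rho^{2-2s}=1/4$, put $\lambda=\Lambda_1\rho^{-2s}$, and set
\[
g(t,x,v)=\delta e^{-\lambda t}\left(1-\frac t2-\frac{|v|^2+|x-tv|^2}{150^2}\right).
\]
Since $g\geq\delta e^{-\lambda}/4$ on $[0,1]\times B_{30}\times B_{30}$, it is enough to show that $f\geq g$ on $[0,1]\times\R^6$.

Suppose not. The set $\{g\geq0\}$ is compact, and $g\leq f$ at $t=0$. Hence $g-f$ attains a positive maximum at a point with $t>0$ and $|v|<150$. Because $g$ is quadratic in $v$ and $1+t^2\leq150^2$, condition \eqref{e:second} holds with $N=\delta e^{-\lambda t}$. Discarding the nonnegative integral in \eqref{e:max}, we get
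\[
Dg\geq-\tfrac14\delta e^{-\lambda t}-\lambda g .
\]
But $D(x-tv)=0$, so $Dg=-\frac12\delta e^{-\lambda t}-\lambda g$. This is a contradiction.
\end{proof}

\subsection{Spreading to all velocities with one barrier}

\begin{lemma}\label{l:spread}
Let $T=1$, and suppose that $f\geq\ell>0$ on $[0,1]\times B_1\times B_{30}$. There is $A\geq1$, depending only on $\ell$ and universal constants, such that
\[
f(1,x,v)\geq\ell\, e^{-(A+3)|v|^2}\qquad\text{for all } x\in B_{1/2},\ v\in\R^3 .
\]
\end{lemma}

\begin{proof}
With $A\geq1$ to be chosen, define on $(0,1]\times B_1\times\R^3$
\[
g=\ell\, e^{-\beta\phi},\qquad \beta(t,x)=A+\frac1t+\frac1{1-|x|^2},\qquad \phi(v)=(|v|-1)_+^2 .
\]
It is enough to show that $f\geq g$. Suppose instead that $\eps:=\sup(g-f)>0$. For $|v|<30$ we have $g\leq\ell\leq f$. So wherever $g-f\geq\eps/2$, we have $|v|\geq30$ and $\beta\phi\leq\log(2\ell/\eps)$. These two conditions bound both $\beta$ and $|v|$, and so define a compact subset of $(0,1]\times B_1\times\R^3$. The supremum is therefore attained at some $(t,x,v)$ with $|v|\geq30$. We estimate the terms of \eqref{e:max} at this point, with $\rho=1$.

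\medskip
\noindent\textbf{Step 1: the gain is exponentially large.} Consider the collisions with
\begin{equation}\label{e:good}
|v_*|\leq1,\qquad \pi/3\leq\theta\leq\pi/2 .
\end{equation}
By \eqref{e:sides}, they satisfy $|v'-v|\geq1$ and
\[
|v'|+|v_*'|\geq\Big(\cos\frac\theta2+\sin\frac\theta2\Big)|v-v_*|-2\geq\frac43(|v|-1)-2=|v|+\frac{|v|-10}{3},
\]
since $\cos(\theta/2)+\sin(\theta/2)=\sqrt{1+\sin\theta}\geq4/3$. Conservation of energy, $|v'|^2+|v_*'|^2=|v|^2+|v_*|^2$, now gives
\begin{align*}
\phi(v')+\phi(v_*')-\phi(v)&\leq(|v'|-1)^2+(|v_*'|-1)^2-(|v|-1)^2\\
&=|v_*|^2+1-2\big(|v'|+|v_*'|-|v|\big)\leq\frac{26-2|v|}{3}\leq-\frac{|v|}3 .
\end{align*}
In terms of $g$, this reads
\begin{equation}\label{e:key}
g(v')\,g(v_*')\geq\ell\, e^{\beta|v|/3}\,g(v).
\end{equation}
Since $g\leq\ell$ everywhere and $g(v)=f(v)+\eps\geq\eps$, it follows from \eqref{e:key} that $g(v')$ and $g(v_*')$ are both at least $2\eps$. Hence $f\geq g-\eps\geq g/2$ at $v'$ and at $v_*'$. The integral of $B$ over the set \eqref{e:good} is at least $c|v|^\gamma\geq c|v|^{-3}$, so
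\begin{equation}\label{e:gain}
\iint_{\{|v'-v|\geq1\}}B\,f(v')f(v_*')\dd\sigma\dd v_*\geq c\,\ell\,|v|^{-3}e^{\beta|v|/3}\,g(v).
\end{equation}

\medskip
\noindent\textbf{Step 2: the other terms are polynomial.} We have $|D\beta|\leq t^{-2}+2|v|(1-|x|^2)^{-2}\leq3\beta^2|v|$, and therefore
\begin{equation}\label{e:transport}
Dg=-\phi\,(D\beta)\,g\leq3\beta^2|v|^3g .
\end{equation}
Next, $\phi$ is the squared distance to the unit ball. Thus $\phi(v\pm z)\leq\big|v\pm z-v/|v|\big|^2$, with equality at $z=0$, and adding the two inequalities gives $\phi(v+z)+\phi(v-z)-2\phi(v)\leq2|z|^2$. By convexity of the exponential,
\[
g(v+z)+g(v-z)-2g(v)\geq-\beta g(v)\big(\phi(v+z)+\phi(v-z)-2\phi(v)\big)\geq-2\beta g(v)|z|^2 .
\]
So \eqref{e:second} holds with $N=\beta g(v)$.

\medskip
\noindent\textbf{Step 3: choosing $A$.} Insert \eqref{e:gain} and \eqref{e:transport} in \eqref{e:max}, and divide by $g(v)$:
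\[
c\,\ell\,|v|^{-3}e^{\beta|v|/3}\leq3\beta^2|v|^3+\Lambda\vv^\kappa(\beta+1).
\]
Since $\beta\geq A\geq1$ and $|v|\geq1$, the number $y=\beta|v|$ satisfies $y\geq A$ and
\[
\ell\, e^{y/3}\leq C\,y^{6+\kappa},
\]
where $C$ is universal and in particular independent of $A$. Choosing $A$ so large that this inequality fails for every $y\geq A$, we reach a contradiction.
\end{proof}

We now return to general $T$ and combine the two lemmas.

\begin{proposition}\label{p:flight}
Given $\delta,r,L,\tau>0$, there are $m,M,r_1>0$, depending only on these numbers, $T$, and universal constants, with the following property. Suppose that $t_0\geq0$, $h\geq\tau$, $t_0+h\leq T$, $|v_0|\leq L$, and $f(t_0,\cdot,\cdot)\geq\delta$ on $B_r(x_0)\times B_r(v_0)$. Then
\[
f(t_0+h,x,v)\geq m\,e^{-M|v|^2}\qquad\text{for all } x\in B_{r_1}(x_0+hv_0),\ v\in\R^3 .
\]
\end{proposition}

\begin{proof}
Let $a=r/(150(1+T))$, and for $t\in[0,1]$ define
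\[
\tilde f(t,x,v)=h\,a^{3+\gamma}f\big(t_0+ht,\ x_0+htv_0+hax,\ v_0+av\big).
\]
This change of variables multiplies both sides of \eqref{e:Boltzmann} by $h^2a^{3+\gamma}$, so $\tilde f$ is a solution on $[0,1]$. It satisfies \eqref{e:hydro} with constants that depend only on $r$, $L$, $T$, and universal constants. Moreover $\tilde f(0,\cdot,\cdot)\geq\tau a^{3+\gamma}\delta$ on $B_{150}\times B_{150}$.

Lemmas \ref{l:push} and \ref{l:spread} give $\tilde f(1,x,v)\geq\ell e^{-(A+3)|v|^2}$ for $|x|<1/2$, where $\ell$ and $A$ depend only on the permitted quantities. In the original variables, this implies
\[
f(t_0+h,x,v)\geq\frac{\ell}{Ta^{3+\gamma}}\exp\Big(-\frac{A+3}{a^2}\,|v-v_0|^2\Big)\qquad\text{if } |x-x_0-hv_0|<r_1:=\frac{\tau a}2 .
\]
It remains to use $|v-v_0|^2\leq2|v|^2+2L^2$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $n\geq1$ be an integer. Assume that \eqref{e:core} holds and that
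\begin{equation}\label{e:range}
1/n\leq t\leq T,\qquad |x-x_0|\leq n,\qquad |v_0|\leq n .
\end{equation}
We travel from $x_0$ to $x$ in two flights of duration $h=t/2\geq\tau:=1/(2n)$. Set
\[
x_1=x_0+hv_0,\qquad v_1=\frac{x-x_1}{h},\qquad\text{so that}\qquad |v_1|\leq\frac{|x-x_0|}{h}+|v_0|\leq3n^2 .
\]
Proposition \ref{p:flight}, with $t_0=0$ and $L=n$, gives
\[
f(h,\cdot,\cdot)\geq\delta_1:=m\,e^{-M(3n^2+r_1)^2}\qquad\text{on } B_{r_1}(x_1)\times B_{r_1}(v_1).
\]
Apply the proposition to this new core, with $t_0=h$ and $L=3n^2$. Since $x_1+hv_1=x$, we obtain
\begin{equation}\label{e:final}
f(t,x,v)\geq\mu_n\,e^{-\eta_n|v|^2}\qquad\text{for all } v\in\R^3,
\end{equation}
where $\mu_n,\eta_n>0$ depend only on $n$, $\delta$, $r$, $T$, and universal constants.

For the first statement, let $\mu(t,x)=\mu_n$ and $\eta(t,x)=\eta_n$ with $n=\lceil\max\{1/t,|x-x_0|,|v_0|\}\rceil$. Only finitely many values of $n$ occur on a compact subset of $(0,T]\times\R^3$, which gives the required bounds on $\mu$ and $\eta$.

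If $f_{\rm in}$ is well-distributed, choose $(x_0,v_0)$ for each $x$ as in Definition \ref{d:well}. Then \eqref{e:range}, and hence \eqref{e:final}, holds with $n=\lceil\max\{1/t,R\}\rceil$, which does not depend on $x$. In both cases we set $\mu=0$ and $\eta=1$ at $t=0$.
\end{proof}

\end{document}
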